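\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\linenum}{\textsc{Lin-Enum}}
\newcommand{\combenum}{\textsc{Comb-Enum}}
\DeclareMathOperator{\reduce}{reduce}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\first}{first}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{Enumerating minimal integer solutions with polynomial delay
in monotone linear systems\\ of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawler, Lenstra, and Rinnooy Kan showed in 1980 that the maximal solutions of one knapsack constraint can be listed in polynomial time per solution.
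Already for two constraints, the published bounds known to us are quasi-polynomial in the number of solutions, through a reduction to dualization by Boros, Elbassioni, Gurvich, Khachiyan, and Makino.
We give a polynomial delay and space algorithm for every fixed number of constraints.
It handles both packing and covering, integer variables with bounds written in binary, and even arbitrarily many constraints as long as their matrix has bounded rank.
We also obtain incremental-polynomial time for systems in which each variable occurs in a bounded number of inequalities, and for arbitrary monotone combinations of a bounded number of inequalities.
Lastly, we show that polynomial delay for such combinations is impossible in the oracle model, and that for explicit formulas it would solve \textsc{Subset Sum} in time $2^{\varepsilon n}$, up to a polynomial factor, for every $\varepsilon>0$.

\vskip5pt\noindent{\bf Keywords:} algorithmic enumeration, multidimensional knapsack, monotone linear systems, minimal integer solutions, sequential method, polynomial delay.
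\end{abstract}

\section{Introduction}

Linear inequalities with non-negative coefficients are the usual way of expressing that demands must be met, or that capacities must not be exceeded.
A \emph{monotone linear system} has the form
\begin{equation}\label{eq:system}
    Ax\geq b,\qquad 0\leq x\leq c,\qquad x\in\Z^n,
\end{equation}
where $A$ is a non-negative integer matrix with $m$ rows and $n$ columns.
A solution is \emph{minimal} if no other solution lies below it in the componentwise order.
We denote by \linenum{} the problem of listing the minimal solutions of such a system.
Substituting $c-x$ for $x$ turns it into the problem of listing the maximal solutions of an $m$-dimensional knapsack.
It also contains the enumeration of the minimal winning coalitions of an intersection of $m$ weighted voting games and, when $A$ is a $0/1$ matrix and $b,c$ are all-ones vectors, that of the minimal transversals of a hypergraph.

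A single inequality may already have exponentially many minimal solutions, so efficiency is measured with the output taken into account~\cite{JYP88}.
An algorithm is \emph{output-polynomial} if its total time is polynomial in the sizes of the input and of the output.
It is \emph{incremental-polynomial} if, for every $k$, it lists $k$ solutions (or all of them, if there are fewer) in time polynomial in $k$ and the input size.
It has \emph{polynomial delay} if it never runs for more than a polynomial in the input size without producing a new solution or halting.
Each of these guarantees implies the previous one.

The study of \linenum{} goes back to Lawler, Lenstra, and Rinnooy Kan~\cite{LLR80}.
They solved the case of one inequality over binary variables in polynomial time per solution (see also~\cite{PS85}), and conjectured that general systems admit no output-polynomial algorithm unless $\mathsf{P}=\mathsf{NP}$.
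Boros, Elbassioni, Gurvich, Khachiyan, and Makino~\cite{BEGKM02} later proved that a system has at most $mn$ times as many maximal infeasible vectors as minimal solutions.
By extending the dualization algorithm of Fredman and Khachiyan~\cite{FK96} to integer boxes, they deduced that \linenum{} can be solved in incremental quasi-polynomial time.
The same approach was then carried over to $\wedge,\vee$-formulas of inequalities of bounded $\vee$-degree~\cite{BEGK05}, and to several kinds of non-linear constraints~\cite{Elb25}.

On the negative side, Kobayashi, Kurita, and Wasa~\cite{KKW26} recently showed that an output-polynomial algorithm for minimal transversals, hence for \linenum{}, would contradict the Exponential Time Hypothesis.
Mary~\cite{Mar26} showed that polynomial delay would contradict the strong form of this hypothesis even with four variables per inequality.
Among the tractable cases, hypergraphs of bounded degree admit a polynomial-delay algorithm by a result of Eiter, Gottlob, and Makino~\cite{EGM03}.

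These results on hypergraphs say little about large coefficients.
A hypergraph with a fixed number of edges has polynomially many minimal transversals, whereas a system with a fixed number of inequalities describes a hypergraph with exponentially many edges.
To the best of our knowledge, no polynomial-delay algorithm is known for two inequalities with coefficients written in binary, and the published guarantees for this case are the quasi-polynomial ones that come from dualization.
This leads to the following questions.

\begin{question}\label{qu:fixed}
    Does \linenum{} admit a polynomial-delay algorithm for every fixed number of inequalities?
\end{question}

\begin{question}\label{qu:sparse}
    Does \linenum{} admit an output-polynomial algorithm when every variable occurs in a bounded number of inequalities?
\end{question}

\myparagraph{Our results and techniques.}
We answer both questions in the affirmative.
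Our main result (Theorem~\ref{thm:main}) solves \linenum{} with delay $L^{O(r)}$ and space $L^{O(1)}$, where $L$ is the length of the input and $r\leq m$ is the rank of $A$.

The algorithm is based on the \emph{sequential method}, or ordered generation, developed in~\cite{TIAS77,LLR80,EGM03}.
There, partial solutions are grown along an ordering of the variables and organized in a tree.
Castelo, Defrain, and Gomes~\cite{CDG25} used this method to go from incremental-polynomial time to polynomial delay for minimal dominating sets in chordal bipartite graphs.
They choose the ordering so that the neighborhoods involved in each step form a chain, with the effect that each extension of a partial solution is specified by a constant number of vertices.

The columns of a single inequality form a chain too, but those of two inequalities may be pairwise incomparable.
We get around this in two steps.
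First, we replace the single ordering by $L^{O(r)}$ orderings, each of which sorts a non-negative combination of the rows.
We show that every minimal solution is almost tight for one of these combinations (Lemma~\ref{lem:surrogate}).
Second, we define partial solutions by a linear program, and accept that some of them extend to no minimal solution.
The chain structure guarantees that each of them is nevertheless specified by a minimal solution and at most $3r$ unit increments (Lemma~\ref{lem:repair}).
This is enough to transfer the tree structure from partial solutions to actual ones.

Used as a subroutine of the classical sequential method, this algorithm answers Question~\ref{qu:sparse} in incremental-polynomial time (Theorem~\ref{thm:local}).
We then turn to arbitrary monotone conditions on $r$ non-negative linear forms, for which we get incremental-polynomial time by advancing along $r$ orderings at once (Theorem~\ref{thm:comb}).
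For formulas with a fixed number of linear inequalities, this improves on the quasi-polynomial bound of~\cite{BEGK05}.
Finally, we give two obstacles to polynomial delay in this wider setting (Theorems~\ref{thm:oracle} and~\ref{thm:subsetsum}).
All our algorithms are deterministic.

\myparagraph{Organization of the paper.}
Section~\ref{sec:prelim} sets up notation and two elementary facts.
Section~\ref{sec:sequential} presents the form of the sequential method that we need, and Section~\ref{sec:rank} applies it to systems of bounded rank.
Sparse systems are treated in Section~\ref{sec:local}, and monotone combinations in Section~\ref{sec:comb}.
The lower bounds are in Section~\ref{sec:limits}, and Section~\ref{sec:discussion} lists open problems.

\section{Preliminary notions}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$, compare vectors componentwise, and denote by $e_j$ the $j$th unit vector.

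\myparagraph{Monotone systems.}
The rows of $A$ are $a_1,\dots,a_m$ and its entries are $a_{ij}$.
Numbers are written in binary, and $L\geq 2$ denotes the length of the input.
Let $C=\{x\in\Z^n : 0\leq x\leq c\}$.
The \emph{slack} of a real vector $x$ is $s(x)=Ax-b$, and a vector $x\in C$ is \emph{feasible} if $s(x)\geq 0$.
We denote by $\M$ the set of minimal feasible vectors, that is, of minimal solutions of~\eqref{eq:system}.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textsc{Minimal Integer Solutions Enumeration} (\linenum{})\\
\textbf{Input:} A matrix $A\in\N^{m\times n}$ and vectors $b\in\Z^m$, $c\in\N^n$.\\
\textbf{Output:} The set $\M$.}}
\end{center}

If $c$ is infeasible then $\M=\emptyset$, and if $0$ is feasible then $\M=\{0\}$.
Our algorithms test for these two cases first, and we exclude them from now on.
In particular, $A$ has rank at least one.

As $A$ is non-negative, a feasible vector $x$ is minimal exactly when no $x-e_j$ is feasible.
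By integrality this reads as follows.

\begin{proposition}\label{prop:minimal}
    A feasible vector $x$ is minimal if and only if, for every $j$ with $x_j>0$, there is a row $i$ such that $a_{ij}\geq s_i(x)+1$.
\end{proposition}

Such a row satisfies $a_{ij}\geq 1$ and $a_{ij}(x_j-1)<b_i$, so that $x_j\leq b_i$.
Hence a variable with no upper bound may be given the bound $\max_i b_i$.

Given a feasible vector $x$, let $\reduce(x)$ be obtained by lowering $x_1,\dots,x_n$ in this order, each as far as feasibility allows.
A coordinate that cannot be lowered at its turn cannot be lowered later.
Thus $\reduce(x)$ is a minimal solution below $x$, and it is computed in polynomial time by $n$ binary searches.

\myparagraph{Boxes and words.}
A \emph{box} is a set $B=\{x\in\Z^n : u\leq x\leq v\}$, where the integer vectors $u\leq v$ are its \emph{lower} and \emph{upper corners}.
We denote by $\overline{B}$ the set of real vectors between $u$ and $v$.
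A variable $j$ is \emph{fixed} in $B$ if $u_j=v_j$.

Let $\ell$ be the least positive integer such that $c_j<2^\ell$ for all $j$.
The \emph{word} of $x\in C$ along a sequence $j_1,\dots,j_p$ of distinct variables is the concatenation of the $\ell$-bit expansions of $x_{j_1},\dots,x_{j_p}$, most significant bits first.
Prescribing a prefix of this word fixes some initial variables of the sequence and confines the next one to an interval.
Therefore the vectors of $C$ with a given prefix, if there are any, form a box whose corners can be computed in polynomial time.

\myparagraph{Linear programming.}
One can decide in polynomial time whether a polytope given by rational inequalities is non-empty, and find one of its vertices if so~\cite{Sch86}.
The following consequence is standard, and is used for instance in approximation schemes for the multidimensional knapsack~\cite{FC84}.

\begin{proposition}\label{prop:vertex}
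    Let $r$ be the rank of $A$.
    Given a box $B$ and a rational point $z\in\overline{B}$, one can compute in polynomial time a point $z'\in\overline{B}$ with $Az'=Az$ and at most $r$ non-integer coordinates.
\end{proposition}

\begin{proof}
    Take a vertex of $\{z'\in\overline{B} : Az'=Az\}$.
    It satisfies $n$ linearly independent constraints with equality, and at most $r$ of them are rows of $A$.
    Hence at least $n-r$ of its coordinates lie at a bound of $B$.
\end{proof}

\section{The sequential method}\label{sec:sequential}

In the usual form of the method~\cite{EGM03,CDG25}, partial solutions form a tree in which every branch ends in a solution, and polynomial delay follows from a depth-first traversal.
Our partial solutions will not have this property, so we describe a variant that tolerates dead ends.

Let $\PS$ be a finite set of \emph{partial solutions}, encoded as binary strings and arranged in a rooted forest.
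In this forest we speak of \emph{predecessors} and \emph{successors}, and keep the words parent and child for solutions.
A \emph{repair map} is a surjection $\varphi\colon\PS\to\M$.

Order $\PS$ by increasing depth, breaking ties lexicographically.
For $x\in\M$, let $\first(x)$ be the least element of $\varphi^{-1}(x)$.
We call $x$ \emph{initial} if $\first(x)$ is a root.
Otherwise, the \emph{parent} of $x$ is $\varphi(P)$, where $P$ is the predecessor of $\first(x)$.
Finally, a partial solution $P$ is \emph{fresh} if $P=\first(\varphi(P))$.

\begin{lemma}\label{lem:forest}
    Suppose that $\PS$ has height at most $h$.
    Then the parent relation defines a forest on $\M$ of height at most $h$, whose roots are the initial solutions.
    Moreover, $\varphi$ maps bijectively
    \begin{itemize}
        \item the fresh roots of $\PS$ to the initial solutions; and
        \item for each $x\in\M$, the fresh successors of elements of $\varphi^{-1}(x)$ to the children of $x$.
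    \end{itemize}
\end{lemma}

\begin{proof}
    Let $x$ be the parent of $y$, and let $P$ be the predecessor of $\first(y)$.
    As $\varphi(P)=x$, the depth of $\first(x)$ is at most that of $P$, hence less than that of $\first(y)$.
    So from any solution we reach an initial one by taking parents at most $h$ times.

    By definition, $\varphi$ is a bijection from the fresh partial solutions to $\M$, with inverse $\first$.
    A solution $y$ is initial if and only if $\first(y)$ is a root, and it is a child of $x$ if and only if the predecessor of $\first(y)$ lies in $\varphi^{-1}(x)$.
    This gives the two items.
\end{proof}

We may now traverse the forest of solutions in the manner of reverse search~\cite{AF96}, consulting $\PS$ only locally.

\begin{theorem}\label{thm:framework}
    Let $\PS$ have height at most $h$ and let $\varphi$ be a repair map.
    Suppose that each of the following tasks takes time at most $t\geq 2$ and space at most $\sigma$, and that these bounds also cover the size of an element of $\PS\cup\M$:
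    \begin{enumerate}
        \item listing the roots of $\PS$, or the successors of a given $P\in\PS$;
        \item computing $\varphi(P)$ for a given $P\in\PS$;
        \item listing $\varphi^{-1}(x)$ for a given $x\in\M$.
    \end{enumerate}
    Here lists have no repetitions, and need not be stored.
    Then $\M$ can be enumerated with delay $(h+1)\,t^{O(1)}$ and space $O((h+1)\sigma)$.
\end{theorem}

\begin{proof}
    To decide whether $P$ is fresh, we compute $\varphi(P)$ and compare $P$ with each element of $\varphi^{-1}(\varphi(P))$.
    Each of the lists in the statement has at most $t$ elements.
    By Lemma~\ref{lem:forest}, we can therefore list the initial solutions, or the children of a given solution, without repetition in total time $t^{O(1)}$ and space $O(\sigma)$.

    We run a depth-first search of the forest on $\M$ and output each solution when it is entered.
    We keep one suspended listing for the initial solutions, and one for each solution on the current path.
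    There are at most $h+2$ of them, which gives the space bound.
    Each is resumed at most once before the next output or the end of the search, which gives the delay.
\end{proof}

The third task is the demanding one: we must be able to recover, from a solution, all the partial solutions that are repaired into it.

\section{Minimal solutions of systems of bounded rank}\label{sec:rank}

In this section we construct partial solutions and a repair map for \linenum{}, and answer Question~\ref{qu:fixed}.
Throughout, $r$ denotes the rank of $A$.

We begin with the orderings.
They come from non-negative combinations of the rows, known as surrogate constraints in integer programming~\cite{Glo68}.
Let $E=\lfloor\log_2(1+\max_i s_i(c))\rfloor$.
We call \emph{surrogate} a vector $\lambda\in\Q^m$ with exactly $r$ non-zero entries, all taken from $\{1,2^{-1},\dots,2^{-E}\}$.
As $E=O(L)$, there are at most $(m(E+1))^r=L^{O(r)}$ surrogates.
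The \emph{weight} of variable $j$ with respect to $\lambda$ is
\[
    w_j=\sum_{i=1}^m\lambda_i a_{ij}\geq 0.
\]
Note that for all real vectors $x,y$ we have
\begin{equation}\label{eq:difference}
    \lambda\cdot s(y)-\lambda\cdot s(x)=w\cdot(y-x).
\end{equation}

The next lemma says that every minimal solution has a surrogate whose slack is at most $2r$ times the weight of any variable that the solution uses.
The rows are selected by the maximum-determinant argument that yields barycentric spanners~\cite{AK08}.

\begin{lemma}\label{lem:surrogate}
    For every $x\in\M$ there is a surrogate $\lambda$ such that
    \begin{itemize}
        \item $\lambda\cdot s(x)\leq 2r$; and
        \item $w_j\geq 1$ for every $j$ with $x_j>0$.
    \end{itemize}
\end{lemma}

\begin{proof}
    Consider the non-negative vectors $g_i=a_i/(s_i(x)+1)$ for $1\leq i\leq m$.
    They span a space of dimension $r$.
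    Fix coordinates on this space, and choose a set $I$ of $r$ rows that maximizes $|\det(g_k : k\in I)|$.
    Then $(g_k)_{k\in I}$ is a basis, and each $g_i$ can be written as $\sum_{k\in I}\mu_{ik}g_k$.
    By Cramer's rule and the choice of $I$, we have $|\mu_{ik}|\leq 1$.
    As the vectors $g_k$ are non-negative, it follows that
    \begin{equation}\label{eq:spanner}
        g_i\leq\sum_{k\in I}g_k\qquad\text{for all } 1\leq i\leq m.
    \end{equation}

    For $k\in I$ let $\lambda_k=2^{-\lfloor\log_2(s_k(x)+1)\rfloor}$, and let $\lambda_k=0$ otherwise.
    This is a surrogate because $0\leq s(x)\leq s(c)$.
    For $k\in I$ we have
    \[
        1\leq\lambda_k\,(s_k(x)+1)<2.
    \]
    Summing the upper bounds gives the first item.
    If $x_j>0$, then Proposition~\ref{prop:minimal} provides a row $i$ with $g_{ij}\geq 1$.
    Using~\eqref{eq:spanner} and the lower bounds, we get
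    \[
        1\leq g_{ij}\leq\sum_{k\in I}\frac{a_{kj}}{s_k(x)+1}
        \leq\sum_{k\in I}\lambda_k a_{kj}=w_j. \qedhere
    \]
\end{proof}

We can now define partial solutions.
Given a surrogate $\lambda$, let $j_1,\dots,j_p$ be the variables of weight at least $1$, sorted so that
\[
    w_{j_1}\geq w_{j_2}\geq\dots\geq w_{j_p}\geq 1,
\]
with ties broken by index.
Let $\word_\lambda(x)$ be the word of $x$ along this sequence.
For a binary word $\pi$ of length at most $p\ell$, put
\[
    B(\lambda,\pi)=\{x\in C : \pi\text{ is a prefix of }\word_\lambda(x),
    \text{ and } x_j=0\text{ whenever }w_j<1\}.
\]
This set is either empty or a box.
We say that $(\lambda,\pi)$ is a \emph{partial solution} if it is a box and there is a real vector $z$ such that
\begin{equation}\label{eq:lp}
    z\in\overline{B(\lambda,\pi)},\qquad s(z)\geq 0,\qquad \lambda\cdot s(z)\leq 2r.
\end{equation}
This can be tested in polynomial time by linear programming.
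Deleting the last bit of $\pi$ can only enlarge the box, so it yields another partial solution, which we take as the predecessor.
We obtain a forest $\PS$ of height at most $n\ell$, whose roots are the partial solutions with an empty word.

To repair a partial solution $(\lambda,\pi)$, we compute a point $z$ satisfying~\eqref{eq:lp} by a fixed deterministic algorithm.
The last two conditions in~\eqref{eq:lp} only depend on $Az$, so by Proposition~\ref{prop:vertex} we may ensure that $z$ has at most $r$ non-integer coordinates.
Let $\lceil z\rceil$ be obtained by rounding them up.
This vector belongs to $B(\lambda,\pi)$, and it is feasible since $A$ is non-negative.
We set
\[
    \varphi(\lambda,\pi)=\reduce(\lceil z\rceil),
\]
which is a minimal solution computed in polynomial time.

\begin{lemma}\label{lem:onto}
    The map $\varphi\colon\PS\to\M$ is surjective.
\end{lemma}

\begin{proof}
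    Let $x\in\M$, let $\lambda$ be given by Lemma~\ref{lem:surrogate}, and let $\pi=\word_\lambda(x)$.
    By the second item of that lemma, $B(\lambda,\pi)=\{x\}$.
    By the first item, $z=x$ satisfies~\eqref{eq:lp}.
    Hence $(\lambda,\pi)\in\PS$ and $\varphi(\lambda,\pi)=\reduce(x)=x$.
\end{proof}

The repair may lower many variables, including some that $\pi$ had fixed.
The next lemma, in which the ordering by weight is essential, shows that it barely affects the variables read by $\pi$.

\begin{lemma}\label{lem:repair}
    Let $(\lambda,\pi)\in\PS$ and $x=\varphi(\lambda,\pi)$.
    Then there is $\delta\in\N^n$ with $\sum_j\delta_j\leq 3r$ such that $x+\delta\in C$ and $\pi$ is a prefix of $\word_\lambda(x+\delta)$.
\end{lemma}

\begin{proof}
    If $\pi$ is empty we take $\delta=0$.
    Otherwise let $k=\lceil|\pi|/\ell\rceil$, so that the last bit of $\pi$ belongs to variable $j_k$, and put $\omega=w_{j_k}\geq 1$.
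    Let $z$ be the point computed during the repair, and let $y=\lceil z\rceil$.

    The variables $j_1,\dots,j_{k-1}$ are fixed in $B(\lambda,\pi)$, so $z$ is integral on them.
    Every other variable has weight at most $\omega$.
    Thus the rounding raises at most $r$ variables, each of weight at most $\omega$ and each by less than one.
    By~\eqref{eq:difference} and~\eqref{eq:lp},
    \[
        \lambda\cdot s(y)\leq\lambda\cdot s(z)+r\omega\leq 2r+r\omega\leq 3r\omega.
    \]
    On the other hand $x\leq y$, and $\lambda\cdot s(x)\geq 0$ because $x$ is feasible.
    As $j_1,\dots,j_k$ have weight at least $\omega$, we get
    \[
        \omega\sum_{i=1}^k(y_{j_i}-x_{j_i})\leq w\cdot(y-x)
        =\lambda\cdot s(y)-\lambda\cdot s(x)\leq 3r\omega.
    \]
    Let $\delta$ be equal to $y-x$ on $j_1,\dots,j_k$, and to zero elsewhere.
    Then $\sum_j\delta_j\leq 3r$ and $x\leq x+\delta\leq y$, so $x+\delta\in C$.
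    Finally, $x+\delta$ agrees with $y\in B(\lambda,\pi)$ on $j_1,\dots,j_k$, so its word starts with $\pi$.
\end{proof}

\begin{corollary}\label{cor:fiber}
    Given $x\in\M$, the set $\varphi^{-1}(x)$ can be listed without repetition in time $L^{O(r)}$ and space $L^{O(1)}$.
\end{corollary}

\begin{proof}
    We go through all surrogates $\lambda$, all $\delta\in\N^n$ with $\sum_j\delta_j\leq 3r$ and $x+\delta\in C$, and all prefixes $\pi$ of $\word_\lambda(x+\delta)$.
    There are at most $L^{O(r)}(n+1)^{3r}(n\ell+1)=L^{O(r)}$ such triples, and only the current one is stored.
    We output $(\lambda,\pi)$ if it is a partial solution, if $\varphi(\lambda,\pi)=x$, and if no earlier triple gives the same pair.
    The last condition is checked by running the loop a second time.
    By Lemma~\ref{lem:repair}, no element of $\varphi^{-1}(x)$ is missed.
\end{proof}

The roots of $\PS$ are found by solving one linear program per surrogate, and the successors of $(\lambda,\pi)$ by testing $(\lambda,\pi0)$ and $(\lambda,\pi1)$.
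Together with Lemma~\ref{lem:onto} and Corollary~\ref{cor:fiber}, this shows that Theorem~\ref{thm:framework} applies with $h=n\ell$, $t=L^{O(r)}$ and $\sigma=L^{O(1)}$.
We have proved our main result.

\begin{theorem}\label{thm:main}
    The minimal integer solutions of a monotone linear system whose matrix has rank $r\geq 1$ can be enumerated with delay $L^{O(r)}$ and space $L^{O(1)}$.
\end{theorem}

The rank is at most the number of rows, so this settles Question~\ref{qu:fixed}.
Moreover, $x\in C$ is a maximal solution of $Ax\leq b$ if and only if $c-x$ is a minimal solution of $Ay\geq Ac-b$.
This gives the packing form of the theorem.

\begin{corollary}\label{cor:knapsack}
    For every fixed $m$, the maximal solutions of an $m$-dimensional knapsack, with binary or integer variables, can be enumerated with polynomial delay and space.
\end{corollary}

\section{Minimal extensions in sparse systems}\label{sec:local}

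We now address Question~\ref{qu:sparse}.
For a variable $j$, let $A^{(j)}x\geq b^{(j)}$ be the subsystem formed by the rows $i$ with $a_{ij}>0$.
The \emph{local rank} of $A$ is the largest rank of a matrix $A^{(j)}$.
It is at most $r$ if every variable occurs in at most $r$ inequalities, whatever the rank of $A$.
Here we follow the classical reduction to minimal extensions~\cite{LLR80,EGM03,CDG25}, and list the extensions with Theorem~\ref{thm:main}.

For $0\leq i\leq n$, let $\M_i$ be the set of minimal vectors $y\in\N^i$ such that $(y,c_{i+1},\dots,c_n)$ is feasible.
Thus $\M_0$ consists of the empty vector, and $\M_n=\M$.
Given $x\in\M$ and $0\leq i<n$, put
\[
    u=(x_1,\dots,x_i,0,c_{i+2},\dots,c_n).
\]
A \emph{minimal extension} of $(x,i)$ is a minimal vector $z\in\N^n$ such that $u+z$ is feasible.
We say that it \emph{produces} the minimal solution $\reduce(u+z)$.

\begin{lemma}\label{lem:extensions}
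    If $A$ has local rank $r$, then the minimal extensions of $(x,i)$ can be enumerated with delay $L^{O(r)}$.
    Distinct minimal extensions of $(x,i)$ produce distinct solutions.
\end{lemma}

\begin{proof}
    The vector $u$ is at least $x$ on every coordinate other than $i+1$, so it satisfies all the rows in which variable $i+1$ does not occur.
    Hence the minimal extensions are the minimal integer solutions of
    \[
        A^{(i+1)}z\geq b^{(i+1)}-A^{(i+1)}u,\qquad 0\leq z\leq c-u,
    \]
    and Theorem~\ref{thm:main} applies.

    Let $z$ produce $x'$, and let $z'=\max(x'-u,0)$, taken componentwise.
    Then $z'\leq z$, and $u+z'$ is feasible as it lies above $x'$.
    By minimality $z=z'$, so $x'$ determines $z$.
\end{proof}

\begin{lemma}\label{lem:closed}
    Let $S\subseteq\M$ be non-empty.
    If $S$ contains every solution produced by a minimal extension of a pair $(x,i)$ with $x\in S$, then $S=\M$.
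\end{lemma}

\begin{proof}
    We show by induction on $i$ that every $y\in\M_i$ consists of the first $i$ coordinates of an element of $S$.
    This is clear for $i=0$, and the case $i=n$ is the lemma.

    Let $y\in\M_{i+1}$ and $v=(y,c_{i+2},\dots,c_n)$.
    Raising $v_{i+1}$ to $c_{i+1}$ keeps $v$ feasible, so there is $y^\star\in\M_i$ with $y^\star\leq(y_1,\dots,y_i)$.
    By induction some $x\in S$ starts with $y^\star$.
    The vector $u$ associated with $(x,i)$ satisfies $u\leq v$ and agrees with $v$ after position $i+1$.
    By minimality of $y$, the vector $v-u$ is therefore a minimal extension of $(x,i)$, and $\reduce(v)\in S$.
    The first $i+1$ coordinates of $\reduce(v)$ lie below $y$, and give a feasible vector when followed by $c_{i+2},\dots,c_n$.
    Again by minimality, they are equal to $y$.
\end{proof}

\begin{theorem}\label{thm:local}
    The minimal integer solutions of a monotone linear system of local rank $r\geq 1$ can be enumerated so that, for every $k\geq 1$, the algorithm has output $k$ solutions or halted within time $k^2L^{O(r)}$.
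\end{theorem}

\begin{proof}
    We output $\reduce(c)$, and store every solution output in a trie and in a queue.
    For each $x$ taken from the queue and each $0\leq i<n$, we list the minimal extensions of $(x,i)$, and output each new solution as soon as it is produced.
    By Lemma~\ref{lem:closed}, all of $\M$ is output.

    As long as fewer than $k$ solutions are known, fewer than $kn$ listings have been started.
    By Lemma~\ref{lem:extensions}, each of them has returned at most $k$ extensions, and has run for time at most $(k+1)L^{O(r)}$.
\end{proof}

\section{Monotone combinations of inequalities}\label{sec:comb}

So far the inequalities have been joined by a conjunction.
In this section $A$ has $r$ rows, and the condition on $Ax$ is arbitrary apart from being monotone.
Formally, a set $U\subseteq\N^r$ is an \emph{up-set} if $y\in U$ and $y'\geq y$ imply $y'\in U$.
We now call $x\in C$ \emph{feasible} if $Ax\in U$, and define $\M$ and $\reduce$ accordingly.

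\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textsc{Monotone Combination Enumeration} (\combenum{})\\
\textbf{Input:} A matrix $A\in\N^{r\times n}$, a vector $c\in\N^n$, and a membership oracle for an up-set $U\subseteq\N^r$.\\
\textbf{Output:} The set $\M$.}}
\end{center}

The set $U$ need not be convex, so we do without linear programming and use one ordering per row.
For $1\leq i\leq r$, sort the variables $j$ by non-increasing $a_{ij}$, and let $\word_i(x)$ be the word of $x$ along this ordering.
Given $S\subseteq\M$, let $\Pi_i(S)$ be the set of words obtained by flipping the last bit of a non-empty prefix of $\word_i(x)$, for some $x\in S$.
It has at most $n\ell|S|$ elements.

Consider a tuple $(\pi_1,\dots,\pi_r)$ of words, and let $B$ be the set of all $x\in C$ such that $\pi_i$ is a prefix of $\word_i(x)$ for every $i$.
This set is empty or a box.
If it is a box with a feasible upper corner, the tuple \emph{produces} one minimal solution, as follows.
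\begin{itemize}
    \item If the lower corner $v$ of $B$ is feasible, it produces $\reduce(v)$.
    \item Otherwise we find $u,v\in B$ such that $u$ is infeasible, $v$ is feasible, and $v=u+e_j$ for some $j$.
    The tuple then produces $\reduce(v)$.
\end{itemize}
In the second case, we start from the lower corner and raise the coordinates to their upper bounds one at a time until the vector becomes feasible.
A binary search on the last coordinate raised then gives $u$ and $v$.

The proof below measures progress by common prefixes, as in proximity search~\cite{CU19}.
The comparison between a feasible and an infeasible vector along a sorted row is in the spirit of the bounds of~\cite{PS85,BEGKM02,BEGK05}.

\begin{lemma}\label{lem:comb}
    Let $S\subseteq\M$ be non-empty.
    If $S$ contains every solution produced by a tuple of $\Pi_1(S)\times\dots\times\Pi_r(S)$, then $S=\M$.
\end{lemma}

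\begin{proof}
    Suppose that there is $x\in\M\setminus S$.
    For each $i$, let $\pi_i$ be the shortest prefix of $\word_i(x)$ that is not a prefix of $\word_i(y)$ for any $y\in S$.
    It exists because $x\notin S$, it is non-empty because $S\neq\emptyset$, and it belongs to $\Pi_i(S)$ because it is shortest.
    The box $B$ of $(\pi_1,\dots,\pi_r)$ contains $x$, so its upper corner is feasible and the tuple produces some $y\in S$.

    If the lower corner of $B$ were feasible, it would be equal to $x$ by minimality, and we would have $y=x$.
    So $y=\reduce(v)$ with $v=u+e_j$ as in the second case.
    Since $Ay\in U$ and $Au\notin U$, there is a row $i$ with $a_i\cdot y>a_i\cdot u$, that is,
    \[
        a_i\cdot(v-y)<a_{ij}.
    \]
    As $v-y\in\N^n$, we get $y_k=v_k$ whenever $a_{ik}\geq a_{ij}$.
    In particular, $\word_i(y)$ and $\word_i(v)$ agree up to and including the last bit of variable $j$.
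    The word $\pi_i$ ends before that bit, since $u$ and $v$ both lie in $B$ and differ on $j$.
    Hence $\pi_i$ is a prefix of $\word_i(y)$, which contradicts its choice.
\end{proof}

\begin{theorem}\label{thm:comb}
    \combenum{} can be solved so that, for every $k\geq 1$, the algorithm has output $k$ solutions or halted within $k^rL^{O(r)}$ steps and oracle calls.
\end{theorem}

\begin{proof}
    We start from $S=\{\reduce(c)\}$ and store $S$ in a trie.
    A tuple is specified by $r$ elements of $S$ and $r$ positions.
    In round $q=1,2,\dots$ we process the specifications that use only the first $q$ solutions found, and use the $q$th one.
    Each new solution produced is output and added to $S$ at once, and we stop when $q>|S|$.
    By Lemma~\ref{lem:comb}, we then have $S=\M$.
    While $|S|<k$, at most $(kn\ell)^r$ tuples are processed, each with $L^{O(1)}$ steps and oracle calls.
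\end{proof}

Every $\wedge,\vee$-formula in inequalities $a_i\cdot x\geq b_i$ defines an up-set.
Furthermore, $x\in C$ violates $Ax\geq b$ if and only if $a_i\cdot(c-x)\geq a_i\cdot c-b_i+1$ for some $i$, which is such a formula in $c-x$.
We derive the following.

\begin{corollary}
    For a fixed number of monotone linear inequalities, the minimal solutions of any $\wedge,\vee$-formula in them, and the maximal vectors violating their conjunction, can be enumerated in incremental-polynomial time.
\end{corollary}

In packing form, the latter vectors are the minimal covers of a multidimensional knapsack, known in resource-constrained scheduling as minimal forbidden sets~\cite{SU05}.

\section{Limitations beyond conjunctions}\label{sec:limits}

It is natural to ask whether Theorem~\ref{thm:comb} can be improved to polynomial delay as well.
We show that it cannot, and that the exponent of $k$ is optimal up to one.
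The idea is to use a disjunction to keep the number of minimal solutions small, while many vectors remain candidates.

\begin{theorem}\label{thm:oracle}
    Let $r\geq 2$ be fixed.
    There are arbitrarily large instances of \combenum{} with $r$ rows, $n$ binary variables, $L=O(n^2)$ and $|\M|=2^{\Omega(n)}$, on which every correct deterministic algorithm makes $\Omega(|\M|^{r-1})$ oracle calls.
    In particular, for $r\geq 3$ no such algorithm has polynomial delay.
\end{theorem}

\begin{proof}
    Let $d=r-1$, let $h$ be even, and split $n=dh$ binary variables into blocks $V_1,\dots,V_d$ of size $h$.
    For $i\leq d$, row $i$ has coefficient $2^h+2^{t-1}$ on the $t$th variable of $V_i$, and zero outside $V_i$.
    The last row is chosen so that every column sums to $2^{h+1}$.
    For $i\leq d$, the quotient of $a_i\cdot x$ by $2^h$ is the number of ones of $x$ in $V_i$, and the remainder determines $x$ on $V_i$.
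    Let
    \[
        U=\Big\{y\in\N^r : y_i\geq(h/2+1)2^h\text{ for some }i\leq d,
        \text{ or }\sum_{i=1}^r y_i>2^hn\Big\}.
    \]
    The entries of $Ax$ sum to more than $2^hn$ only if $x$ has more than $n/2$ ones.
    Thus $x$ is feasible if and only if it has more than $h/2$ ones in some block, and $|\M|=d\binom{h}{h/2+1}$.

    Call $x$ \emph{balanced} if it has exactly $h/2$ ones in each block.
    Then $Ax\notin U$ and the entries of $Ax$ sum to $2^hn$, so $U\cup\{Ax\}$ is again an up-set.
    For this up-set, $x$ is a minimal solution.
    An algorithm that does not query $Ax$ gives the same output on both up-sets, and is wrong on one of them.
    The points $Ax$ are distinct, so on $U$ it must make at least $\binom{h}{h/2}^d\geq(|\M|/d)^d$ calls.
\end{proof}

The same idea applies to explicit formulas.
Recall that in \textsc{Subset Sum} we are given positive integers $q_1,\dots,q_n$ and $t$, and ask for $x\in\{0,1\}^n$ with $q\cdot x=t$.

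\begin{theorem}\label{thm:subsetsum}
    Let $d\geq 1$ be fixed.
    If the minimal binary solutions of $\wedge,\vee$-formulas in $d+2$ monotone linear inequalities can be enumerated with polynomial delay, then \textsc{Subset Sum} can be solved in time $2^{n/d}L^{O(1)}$.
\end{theorem}

\begin{proof}
    Split the variables into blocks $V_1,\dots,V_d$ of size at most $\lceil n/d\rceil$.
    We try all of the at most $(n+1)^d$ choices for the numbers $k_1,\dots,k_d$ of ones in the blocks.
    Let $k=\sum_i k_i$ and $Q=1+\max_j q_j$, and consider the formula
    \begin{multline*}
        \bigvee_{i=1}^d\Big(\sum_{j\in V_i}x_j\geq k_i+1\Big)\\
        \vee\ \Big(\sum_j(Q+q_j)x_j\geq kQ+t\ \wedge\ \sum_j(Q-q_j)x_j\geq kQ-t\Big).
    \end{multline*}
    A minimal solution that satisfies one of the first $d$ inequalities is supported in a single block.
    There are at most $d\,2^{\lceil n/d\rceil}$ of these.

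    Call a solution \emph{special} if it satisfies none of the first $d$ inequalities.
    It then has at most $k$ ones, and adding the last two inequalities shows that it has at least $k$.
    These two inequalities now read $q\cdot x\geq t$ and $q\cdot x\leq t$.
    Conversely, let $x$ satisfy $q\cdot x=t$ and have $k_i$ ones in each $V_i$.
    Then $x$ is a special solution.
    It is minimal, as a smaller solution would be special and have fewer than $k$ ones.

    It is thus enough to run the enumeration until it halts or outputs a special solution, which happens within $d\,2^{\lceil n/d\rceil}+1$ delays.
\end{proof}

Five inequalities would already give the exponent $n/3$, to be compared with the exponent $n/2$ of the classical meet-in-the-middle algorithm~\cite{HS74}.

\section{Discussion}\label{sec:discussion}

We have shown that \linenum{} admits a polynomial delay and space algorithm for matrices of bounded rank, and in particular for knapsacks of any fixed dimension.
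We obtained incremental-polynomial time for bounded local rank, and for monotone combinations of a bounded number of linear forms.
In the last case, polynomial delay is ruled out in the oracle model.

Three questions remain open.
The first is whether Theorem~\ref{thm:local} can be improved to polynomial delay, as is possible for hypergraphs of bounded degree~\cite{EGM03}.
The obstacle is that a pair $(x,i)$ may have exponentially many minimal extensions, which may all produce known solutions.
The second is whether the delay in Theorem~\ref{thm:main} can be lowered to $f(r)L^{O(1)}$ for some function $f$.
Both the number of surrogates and the number of vectors $\delta$ in Corollary~\ref{cor:fiber} would have to be reduced.
The third is whether the maximal infeasible vectors of a fixed number of inequalities can be listed with polynomial delay.
They correspond to pure disjunctions, to which the constructions of Section~\ref{sec:limits} do not apply.

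\begin{thebibliography}{BEGKM02}

\bibitem[AF96]{AF96}
D.~Avis and K.~Fukuda.
Reverse search for enumeration.
\emph{Discrete Applied Mathematics}, 65:21--46, 1996.

\bibitem[AK08]{AK08}
B.~Awerbuch and R.~Kleinberg.
Online linear optimization and adaptive routing.
\emph{Journal of Computer and System Sciences}, 74(1):97--114, 2008.

\bibitem[BEGK05]{BEGK05}
E.~Boros, K.~Elbassioni, V.~Gurvich, and L.~Khachiyan.
Generating all minimal integral solutions to AND-OR systems of monotone inequalities: conjunctions are easier than disjunctions.
DIMACS Technical Report 2005-12, 2005.

\bibitem[BEGKM02]{BEGKM02}
E.~Boros, K.~Elbassioni, V.~Gurvich, L.~Khachiyan, and K.~Makino.
Dual-bounded generating problems: all minimal integer solutions for a monotone system of linear inequalities.
\emph{SIAM Journal on Computing}, 31(5):1624--1643, 2002.

\bibitem[CDG25]{CDG25}
E.~Castelo, O.~Defrain, and G.~C.~M. Gomes.
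Enumerating minimal dominating sets and variants in chordal bipartite graphs.
arXiv:2502.14611, 2025.

\bibitem[CU19]{CU19}
A.~Conte and T.~Uno.
New polynomial delay bounds for maximal subgraph enumeration by proximity search.
In \emph{Proceedings of STOC}, 2019.

\bibitem[EGM03]{EGM03}
T.~Eiter, G.~Gottlob, and K.~Makino.
New results on monotone dualization and generating hypergraph transversals.
\emph{SIAM Journal on Computing}, 32(2):514--537, 2003.

\bibitem[Elb25]{Elb25}
K.~Elbassioni.
Dual bounded generation: polynomial, second-order cone and positive semidefinite matrix inequalities.
\emph{Discrete Applied Mathematics}, 2025.

\bibitem[FC84]{FC84}
A.~M. Frieze and M.~R.~B. Clarke.
Approximation algorithms for the $m$-dimensional 0--1 knapsack problem: worst-case and probabilistic analyses.
\emph{European Journal of Operational Research}, 15(1):100--109, 1984.

\bibitem[FK96]{FK96}
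M.~L. Fredman and L.~Khachiyan.
On the complexity of dualization of monotone disjunctive normal forms.
\emph{Journal of Algorithms}, 21(3):618--628, 1996.

\bibitem[Glo68]{Glo68}
F.~Glover.
Surrogate constraints.
\emph{Operations Research}, 16(4):741--749, 1968.

\bibitem[HS74]{HS74}
E.~Horowitz and S.~Sahni.
Computing partitions with applications to the knapsack problem.
\emph{Journal of the ACM}, 21(2):277--292, 1974.

\bibitem[JYP88]{JYP88}
D.~S. Johnson, M.~Yannakakis, and C.~H. Papadimitriou.
On generating all maximal independent sets.
\emph{Information Processing Letters}, 27(3):119--123, 1988.

\bibitem[KKW26]{KKW26}
Y.~Kobayashi, K.~Kurita, and K.~Wasa.
An ETH-based quasipolynomial lower bound for Dualization.
arXiv:2610.11473, 2026.

\bibitem[LLR80]{LLR80}
E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan.
Generating all maximal independent sets: NP-hardness and polynomial-time algorithms.
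\emph{SIAM Journal on Computing}, 9(3):558--565, 1980.

\bibitem[Mar26]{Mar26}
A.~Mary.
Lower bounds for minimal-transversal enumeration of bounded-dimension hypergraphs and the maximum minimal hitting set problem.
arXiv:2610.28012, 2026.

\bibitem[PS85]{PS85}
U.~N. Peled and B.~Simeone.
Polynomial-time algorithms for regular set-covering and threshold synthesis.
\emph{Discrete Applied Mathematics}, 12(1):57--69, 1985.

\bibitem[Sch86]{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[SU05]{SU05}
F.~Stork and M.~Uetz.
On the generation of circuits and minimal forbidden sets.
\emph{Mathematical Programming}, 102(1):185--203, 2005.

\bibitem[TIAS77]{TIAS77}
S.~Tsukiyama, M.~Ide, H.~Ariyoshi, and I.~Shirakawa.
A new algorithm for generating all the maximal independent sets.
\emph{SIAM Journal on Computing}, 6(3):505--517, 1977.

\end{thebibliography}

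\end{document}
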